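\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\widetilde O}
\begin{document}

\title{Computation in the Presence of Memory Faults with Polylogarithmic Overhead, with Applications to Resilient Graph Algorithms and Data Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the faulty RAM (\emph{FRAM}) of Finocchi and Italiano, an adversary may overwrite up to $\delta$ memory cells during a computation, and only $O(1)$ cells are reliable. Replication protects any program, but slows it down by a factor of $\delta$. Faster resilient algorithms have been designed one problem at a time.

The main result of this work is that a polylogarithmic factor suffices for every program. Any deterministic word-RAM algorithm with time $T$ and space $S$ has a randomized FRAM simulation with time $\tO(T+\delta)$ and space $\tO(S+\delta)$. The input is given unencoded. With high probability the output is exactly correct for an input that differs from the given one in at most $\alpha$ words, where $\alpha\le\delta$ is the number of faults that occurred. The adversary is adaptive and computationally unbounded, and it sees all of the unreliable memory, but not the random coins. In particular, graph search, minimum spanning trees and shortest paths can be computed in near-linear time despite a linear number of faults.

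The simulation also applies to data structures. An operation of $t$ steps takes $\tO(t+\delta)$ time, and a read-only operation takes $\tO(t)$ amortized time, with no additive $\delta$. A lower bound shows that the latter is impossible with zero error, and that its polylogarithmic factor cannot be made constant.
\end{abstract}

\section{Introduction}

Large memories lose bits silently, and one wrong pointer or counter can derail a long computation. The theory of resilient algorithms asks how much it costs to obtain correct answers nonetheless. Good bounds are known for a list of individual problems. This work gives one for all programs at once.

\subsection{The Faulty RAM Model}

The FRAM~\cite{FI} is a word RAM with $O(1)$ reliable words. An adversary may overwrite any other word at any time, and such a \emph{fault} leaves no mark. The algorithm is given an upper bound $\delta$ on the number of faults. Their actual number is denoted by $\alpha$. For randomized algorithms, the coins are hidden from the adversary~\cite{CFFS,KT}.

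The input is itself stored in unreliable memory, so $\alpha$ of its words may be altered before they are first read. The notion of correctness used here concedes this and nothing else: the output must be exactly right for some input within Hamming distance $\alpha$ of the given one. For selection among distinct elements, this implies the guarantee of Kopelowitz and Talmon~\cite{KT} that the returned element has rank $k\pm\alpha$.

\subsection{Previous Work}

\paragraph{Sorting and Selection:}
Resilient sorting in $O(n\log n+\alpha\delta)$ time is due to Finocchi, Grandoni and Italiano~\cite{FGI}. De~Stefani and Silvestri~\cite{DS} reduced the second term by enlarging the reliable memory. Kopelowitz and Talmon~\cite{KT} solved selection in deterministic linear time.

\paragraph{Data Structures:}
Dictionaries~\cite{Brodal} and priority queues~\cite{JMM} are known with $O(\log n+\delta)$ amortized time per operation. Resilient $k$-d trees report $t$ points in $O(\sqrt{n\delta}+t)$ time~\cite{GMV}. Christiano, Demaine and Kishore~\cite{CDK} gave lossless arrays, lists and search trees with additive overhead $\tO(\delta)$ per operation, using $\Theta(\delta)$ reliable words.

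\paragraph{Dynamic Programming:}
Caminiti, Finocchi, Fusco and Silvestri~\cite{CFFS} handled a broad class of dynamic programs with an additive overhead polynomial in $\delta$. Like the present work, they hide the reliable memory from the adversary and obtain correctness with high probability.

\paragraph{General Transformations:}
Keeping $2\delta+1$ copies of every word multiplies time and space by $\Theta(\delta)$. Running a program on the array of~\cite{CDK} saves space, but the bound for each access still contains $\delta$. The sandboxing lemma of~\cite{KT} applies to non-destructive algorithms that have a resilient verifier, and multiplies the time by $1+\alpha$. No published transformation appears to avoid a factor linear in the number of faults for general programs.

\subsection{Results}

Let $N$ be a known upper bound on $\delta$, on the space, and on the total number of steps of the simulated program. The notation $\tO$ hides factors polylogarithmic in $N$. \emph{With high probability} means with probability at least $1-N^{-c}$, for any desired positive integer constant $c$. All algorithms below use $O(1)$ reliable words.

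\paragraph{Resilient Algorithms:}
The main theorem is proved in Section~\ref{sec:sim}.

\begin{theorem}\label{thm:alg}
Let $A$ be a deterministic word-RAM algorithm that uses time $T\ge n$ and space $S\ge n$ on all inputs of $n$ words. There exists a randomized FRAM algorithm, using $\tO(S+\delta)$ space, with the following guarantee. On input $x$, with high probability, it halts in $\tO(T+\delta)$ time and emits exactly $A(x')$, for some $x'$ that differs from $x$ in at most $\alpha$ words.
\end{theorem}

Taking $\delta=T$ shows that, at a polylogarithmic cost in time, every program can survive as many faults as it has steps.

\paragraph{Resilient Data Structures:}
Theorem~\ref{thm:alg} is a special case of the next statement. Operations receive $O(1)$ words of arguments, and return $O(1)$ words, through reliable memory. An operation is \emph{read-only} if it changes only its own $O(1)$ registers. Such an operation may emit any number of words.

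\begin{theorem}\label{thm:ds}
Let $\mathcal D$ be a deterministic word-RAM data structure of size $S\ge n$ that is built from any input of $n$ words in time $T\ge n$. There exists a randomized FRAM data structure of size $\tO(S+\delta)$ for which the following hold with high probability, on any input $x$ and any adaptively chosen operations.
\begin{enumerate}
\item All answers are exactly those of $\mathcal D$ built from one input $x'$, which differs from $x$ in at most $\alpha$ words.
\item The construction takes $\tO(T+\delta)$ time, and an operation of $t$ steps takes $\tO(t+\delta)$ time.
\item A read-only operation of $t$ steps takes $\tO(t)$ time, apart from an extra $\tO(\alpha)$ time in total over the entire execution.
\end{enumerate}
\end{theorem}

Thus a dictionary can be searched in polylogarithmic amortized time even when $\delta$ is as large as the dictionary.

\paragraph{Limitations:}
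The algorithms are Monte Carlo, whereas~\cite{KT} requires correctness with probability $1$. Section~\ref{sec:lb} shows that this relaxation is necessary for item~3, and that item~3 needs an overhead of $\Omega(\log N/\log\log N)$. Whether Theorem~\ref{thm:alg} holds with zero error is left open. The exponent of the logarithm is large and has not been optimized.

\subsection{Techniques}

The simulation rests on four points.

\begin{enumerate}
\item \emph{A Log That Protects Itself:} The computation is written as an append-only log. At each scale, the check symbols of a block are stored as ordinary entries of the next block. Check symbols are therefore protected in the same way as data, so errors do not compound when they are used to compute further check symbols.

\item \emph{Reading While the Memory Changes:} An adversary could falsify a cell while it is read and restore it before it is tested. To prevent this, each test hides both its scale and the timing of its probes. The resulting reads are \emph{binding}: two successful reads of a cell agree unless many cells changed, even if the memory is far from any codeword.

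\item \emph{Verification at Every Scale:} A piece of the log of length about $2^j$ is copied and checked against the rules of the computation. Because reads are binding, it takes about $2^j$ faults, up to polylogarithmic factors, to fool this check.

\item \emph{Amortization:} A failed read either coincides with a fault or removes an error. Work at each small scale is also discarded on a fixed schedule, so undetected damage cannot persist. Each fault then wastes only polylogarithmic time.
\end{enumerate}

\subsection{Related Work}

\paragraph{Relaxed Locally Correctable Codes:}
Relaxed local decoding was introduced in~\cite{BGHSV}. The idea of testing nested blocks at all scales is due to Kumar and Mon~\cite{KM}. Cohen and Yankovitz~\cite{CY} observed that expander codes~\cite{SS} suffice for it, since a block is tested only when it is already known to have few errors. Both ideas are used here, as is Spielman's error reduction by expander checks~\cite{Sp1}. The two works on nested codes concern a fixed corrupted word. Here the word changes during decoding, and the encoder itself runs in faulty memory.

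\paragraph{Coded Storage:}
Error-correcting data structures~\cite{dW} and locally updatable codes~\cite{CKO} assume that the encoder and decoder have reliable workspace. Memory checkers~\cite{BEGKN} detect faults but do not recover from them.

\paragraph{Fault-Tolerant Circuits:}
Spielman~\cite{Sp2} computes on encoded data. Anshu, Breuckmann, Golowich, Nguyen and Vazirani~\cite{ABGNV} tolerate an almost linear number of worst-case errors in each layer of a circuit, with overhead $2^{O((\log N)^{2/3})}$. Their model has encoded inputs and no random access, and their adversary is not restricted by hidden coins.

\paragraph{Hierarchical Recovery:}
Rewinding after a failed check comes from interactive coding~\cite{Sch}. Classifying time intervals by their noise at each scale is in the spirit of G\'acs~\cite{Gacs}.

\subsection{Organization}

Section~\ref{sec:pre} fixes the model and reduces programs to append-only form. Section~\ref{sec:log} defines the encoded log, and Section~\ref{sec:read} shows how to read it. The simulation is presented in Section~\ref{sec:sim}. Sections~\ref{sec:lb} and~\ref{sec:app} contain the lower bound and the applications.

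\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

Words have $\Theta(\log N)$ bits, $\delta\ge1$, and $N$ is larger than a suitable constant. The simulated RAM has $O(1)$ registers. Its instructions may be any word operations computable in $\tO(1)$ time with $O(1)$ words.

The adversary is computationally unbounded. It knows the program and the input, chooses the operations, sees their answers, and sees the unreliable memory after every step. It does not see the coins, the reliable memory, or the addresses of reads. This restriction is needed only during the short tests called \emph{trials} in Section~\ref{sec:read}. When a trial ends, everything may be revealed.

Let $\beta\le\alpha$ be the number of faults outside the input array. Faults inside that array matter only in the last step of the proof. Until then, ``fault'' means one of the other $\beta$.

Let $L$ be the least power of two with $L\ge\log_2N$. The code uses the parameters
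\[
M=4L,\qquad Q=2^{16}L^2,\qquad \Delta=Q^2,\qquad r=\frac{\Delta}{8L},\qquad \rho=\frac r{256}.
\]
Reading uses
\[
\eta=\frac1{128M\rho\Delta r},\qquad \nu=(c+5)L,\qquad \tau=\frac{\eta}{2\nu},\qquad \kappa=K\rho+2,
\]
where $K$ is the least power of two with $K\ge2^{10}\rho\nu/\tau$. Put
\[
q_j=\frac{\tau2^j}{2\kappa},
\]
and let $m$ be the least integer with $q_m\ge\delta$. Then $2^m=\tO(\delta)$ and $1\le m\le2L$. Finally, the simulation uses
\[
\Lambda=80L,\qquad \Gamma=2m(m+1)\Lambda\kappa/\tau,\qquad P=\lceil2\Delta\Gamma\rceil .
\]
Apart from the $q_j$, all these parameters and their reciprocals are $\tO(1)$.

\subsection{Append-Only Computation}

Extend the RAM by an instruction \emph{receive}, which loads $O(1)$ external words into registers. A \emph{record} consists of a \emph{state} and an \emph{external field}, each of $O(1)$ words. The following lemma is an application of path copying~\cite{DSST}.

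\begin{lemma}\label{lem:records}
The execution of a RAM with $S$ words can be represented by records $R_0,R_1,\ldots$ with the following properties, where $D=O(S\log S)$.
\begin{enumerate}
\item The state of $R_0$ is fixed. For $k\ge1$, the state of $R_k$ is a function of $R_{k-1}$ and $R_{k-d}$, where $d\in[1,\min(k,D)]$ is a function of $R_{k-1}$. Both functions are defined on all bit strings and are computable in $\tO(1)$ time with $O(1)$ words.
\item Every step takes the same number $O(\log S)$ of records. A receive instruction obtains the external field of the record preceding its step.
\item Given any record, a word of the current memory can be found by reading $O(\log S)$ records, all among it and the preceding $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent the memory by a complete binary tree whose leaves are its words. A null pointer stands for an all-zero subtree. A state holds one tree node, the RAM registers, counters, a pointer to the latest complete root, and a pointer to the next old node to be read.

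An access writes new copies of the nodes on one root-to-leaf path, from the top, one per record. Each copy points to the following record for the child on the path and inherits its other pointer. At the leaf, the old value is read and the new value is written.

Step number $i$ makes two accesses. The first is its own, or a dummy one. The second rewrites address $i\bmod S$ with its current value. Hence every node reachable from the latest root was written in the last $S+1$ steps. On malformed records, $d$ is clipped to its allowed range. \qed
\end{proof}

The lemma is applied to the following \emph{driver} program. For each $i\le n$, it receives $P$ values, using a fixed number of steps for each. It stores their Boyer--Moore majority candidate as $x'_i$. This candidate is the strict majority whenever one exists. The driver then builds $\mathcal D$ from $x'$ and enters a loop. In each iteration it receives a value. If the value describes an operation with the next serial number, the driver executes it, and keeps the serial number and the answer in its registers.

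The $nP$ external fields received in the first stage are called \emph{free}. Whether the field of $R_k$ is free, and to which input word it belongs, is easily computed from $k$.

The simulation is divided into \emph{jobs}: one for the construction, and one for each operation that is not read-only. A job has a \emph{parameter}, consisting of its serial number and the description of its operation. The parameter of the current job is kept in reliable memory.

\section{The Encoded Log}\label{sec:log}

\subsection{Construction}

A \emph{cell} consists of $O(1)$ words and holds an element of a field $\mathbb F=\mathrm{GF}(2^b)$ large enough to encode a record. Take $b=\Theta(\log N)$ of the form $2\cdot3^i$, with the irreducible modulus $X^b+X^{b/2}+1$. Field arithmetic then takes $\tO(1)$ time in reliable memory.

\paragraph{The Local Code:}
The local code is a Reed--Solomon code over $\mathbb F$ of length $\Delta+r$ and dimension $\Delta$, so its distance is $r+1$. It is defined by $r$ linear \emph{equations}. Each expresses one of the last $r$ symbols in terms of the first $\Delta$. The coefficients are given by Lagrange's formula and can be computed in reliable memory.

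\paragraph{The Graphs:}
For $1\le j\le m$, let $G_j$ be the following $\Delta$-regular bipartite multigraph, based on~\cite{AGHP}. Each side is $\mathbb F_2^j$. For $a,a'\in\mathrm{GF}(Q)$, the left vertex $u$ is joined to the right vertex
\[
u+\bigl(\langle 1,a'\rangle,\langle a,a'\rangle,\ldots,\langle a^{j-1},a'\rangle\bigr),
\]
where $\langle\cdot,\cdot\rangle$ is the inner product of bit representations. The edges at a vertex on either side can be enumerated in reliable memory.

The eigenvalue of a nonzero character $\chi\in\mathbb F_2^j$ is $Q$ times the number of roots of $\sum_i\chi_iX^i$ in $\mathrm{GF}(Q)$. It is therefore at most $2LQ$. By the expander mixing lemma, sets $U,U'$ on opposite sides are joined by at most $\Delta|U||U'|/2^j+2LQ\sqrt{|U||U'|}$ edges. So any $h$ vertices span at most
\begin{equation}\label{eq:mix}
\Delta h^2/2^{j+2}+LQh
\end{equation}
edges.

\paragraph{The Rules:}
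The \emph{log} is a string over $\mathbb F$ with positions $0,1,2,\ldots$. For $0\le j\le m$ put $s_j=2^j\Delta$. A \emph{$j$-block} is an interval $[as_j,(a+1)s_j)$.

For $j\ge1$, each $j$-block has its own copy of $G_j$, whose edges are identified with the positions of the block. The \emph{next} $j$-block contains $s_j/M=2^{j+1}r$ positions congruent to $j$ modulo $M$. These are handed out in order, $r$ to each vertex, as its \emph{check positions}. The \emph{local set} of a vertex consists of its $\Delta$ edges followed by its $r$ check positions.

Every position has a \emph{rule}.
\begin{enumerate}
\item Position $kM$ holds $R_k$, whose state is given by Lemma~\ref{lem:records}. Its external field is unconstrained if it is free. Otherwise it equals the parameter of the job that produces the position.
\item A check position holds the value given by its equation.
\item Every other position holds $0$.
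\end{enumerate}
The rule of position $p$ depends on at most $\Delta$ earlier positions, called its \emph{sources}. They lie within distance $\max(MD,2s_m)$ of $p$. A rule can be evaluated in reliable memory by reading the sources one at a time. A prefix of the log is \emph{valid} if all of its positions obey their rules.

\subsection{Expansion}

Let $Z_j(p)$ be the union of the $j$-block containing $p$ and the next two $j$-blocks. For $j\ge1$, let $V_j(p)$ be the set of $2^{j+2}$ vertices belonging to the first two of these blocks. Three facts follow from the definitions.
\begin{itemize}
\item The local sets of $V_j(p)$ lie in $Z_j(p)$.
\item A position lies in at most three of these local sets: two as an edge and one as a check position.
\item $Z_{j-1}(p)$ lies in the first two blocks of $Z_j(p)$, so all of its positions are edges.
\end{itemize}
Given a set $E$ of positions, call a vertex \emph{light} if its local set contains at most $\rho$ positions of $E$.

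\begin{lemma}\label{lem:expand}
Let $j\ge1$, $E\subseteq Z_j(p)$ and $|E|\le e\le2^j$. If $|E\cap Z_{j-1}(p)|>e/2$, then more than $3e/8$ positions of $E$ lie in local sets of light vertices of $V_j(p)$.
\end{lemma}

\begin{proof}
At most $3e/\rho$ vertices are not light. Apply~\eqref{eq:mix} to both graphs and use $e\le2^j$. The number of edges with no light endpoint is at most
\[
e\left(\frac{9\Delta}{4\rho^2}+\frac{3LQ}{\rho}\right)=e\left(\frac{144}{Q}+\frac3{32}\right)\le\frac e8 .
\]
Every other position of $E\cap Z_{j-1}(p)$ is an edge at a light vertex. \qed
\end{proof}

\section{Resilient Reading}\label{sec:read}

A \emph{container of level $j$} is an area of unreliable memory with one cell for each position of five consecutive $j$-blocks. In this section $p$ is a position in the first three blocks of such a container, so the container includes $Z_j(p)$.

\subsection{Algorithm Description}

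\subsubsection{Trial$(p,v)$.}
A trial tests the claim that position $p$ has value $v$. It runs in reliable memory, writes nothing, and is padded to a fixed duration. After its coins are tossed, its time is divided into $2\Delta$ equal \emph{slots}. A probe in a given slot always takes place at the same steps.

Choose $\ell\in\{0,\ldots,M-1\}$ uniformly.
\begin{enumerate}
\item If $\ell=0$, probe $p$ in the first slot and accept if the result is $v$.
\item If $1\le\ell\le j$, choose uniformly a vertex of $V_\ell(p)$, one of its $r$ equations, and a shift $\sigma\in\mathbb Z_{2\Delta}$. Probe the $i$th position of the local set in slot $i+\sigma\bmod2\Delta$, keeping a running sum. Accept if the equation holds.
\item If $\ell>j$, accept.
\end{enumerate}
In all other cases the trial rejects.

\subsubsection{Certify$(p)$.}
Repeat the following $\nu$ times. Probe $p$, obtaining a value $v$, and run a \emph{series} of $\nu/\eta$ independent calls to Trial$(p,v)$. If all of them accept, return $v$. If no series succeeds, fail.

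\subsubsection{Repair$(p)$.}
For $\ell=j,j-1,\ldots,1$ do the following.
\begin{enumerate}
\item Split $V_\ell(p)$ into $\min(K,2^{\ell+2})$ equal groups and sample one vertex from each. A vertex is sampled with probability $\pi=\min(1,K/2^{\ell+2})$. Put $\mu=\pi\tau2^\ell$.
\item Start an empty list. For each sampled vertex, read its local set. If a codeword lies within distance $\rho$ of it, append the differing positions and their codeword values to the list.
\item If the list has more than $\mu/4$ entries, write them to the container and stop.
\end{enumerate}
The list is kept, and the Berlekamp--Welch decoder is run, in a freshly initialized scratch area of $\tO(1)$ unreliable cells. The procedure is sandboxed as in~\cite{KT}. Reliable counters limit its time to the fault-free maximum. They also ensure that it writes at most $K\rho$ cells outside the scratch area, all of them in the container's copy of $Z_j(p)$.

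\medskip
An \emph{attempt} on $p$ is a call to Certify$(p)$, followed by Repair$(p)$ if the call fails. An attempt always takes $\tO(1)$ time.

\subsection{Analysis}

The adversary's view during a trial does not depend on the coins of that trial. Fix the adversary's own random choices. Then the value that a probe of any cell would return in any slot is determined before the coins are tossed. This table of values is the \emph{scenario} of the trial. Let $\mathrm{rej}(\omega,v)$ be the probability that Trial$(p,v)$ rejects in scenario $\omega$.

\begin{lemma}\label{lem:bind}
Let $\omega,\omega'$ be scenarios, and let $E$ be the set of positions of $Z_j(p)$ on which they differ in some slot. If $|E|\le2^j/2$ and $v\ne v'$, then
\[
\mathrm{rej}(\omega,v)+\mathrm{rej}(\omega',v')\ge2\eta .
\]
\end{lemma}

\begin{proof}
Run both trials with the same coins. It suffices to show that at least one rejects with probability at least $2\eta$.

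Suppose $p\notin E$. When $\ell=0$, both trials see the same value, so one of them rejects. This has probability $1/M\ge2\eta$.

Suppose $p\in E$. Then $|E\cap Z_0(p)|>1/2$. Hence for some $\ell\in[1,j]$,
\[
|E\cap Z_\ell(p)|\le2^\ell/2\qquad\text{and}\qquad|E\cap Z_{\ell-1}(p)|>2^{\ell-1}/2 .
\]
By Lemma~\ref{lem:expand} with $e=2^\ell/2$, more than $3\cdot2^\ell/(16\rho)$ light vertices have local sets meeting $E$. They form at least a $1/(32\rho)$ fraction of $V_\ell(p)$.

Suppose that this level and such a vertex are chosen. With probability at least $1/(2\Delta)$, some position of $E$ is probed in a slot where the scenarios differ on it. The difference of the two probed vectors then has weight between $1$ and $\rho$. It is not a codeword, so it violates one of the $r$ equations. If that equation is chosen, the two trials cannot both accept. Altogether this has probability at least $1/(M\cdot32\rho\cdot2\Delta\cdot r)=2\eta$. \qed
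\end{proof}

Lemma~\ref{lem:bind} assumes nothing about what the container holds. For the remaining statements, the analysis assigns a \emph{reference} to the container. This is a string of intended values on a set of positions that includes $Z_j(p)$, and it is determined by the execution so far. An \emph{error} is a cell that differs from the reference.

The reference is \emph{consistent at $p$} if it gives a codeword to every local set of $V_\ell(p)$, for all $1\le\ell\le j$. The position $p$ is \emph{tidy} if $Z_\ell(p)$ contains at most $\tau2^\ell$ errors, for all $0\le\ell\le j$.

\begin{lemma}\label{lem:repair}
Suppose that the reference is consistent at $p$ and that no fault occurs during the call considered.
\begin{enumerate}
\item If $p$ is tidy, Certify$(p)$ fails with probability at most $2^{-\nu}$.
\item Suppose that $Z_j(p)$ contains at most $\tau2^j$ errors. Except with probability $2m2^{-\nu}$, either Repair$(p)$ decreases the number of errors, or it writes nothing to the container and $p$ is tidy.
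\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, the cell $p$ is correct because $\tau<1$. At each level $\ell\ge1$, at most $3\tau2^\ell$ of the $2^{\ell+2}$ local sets contain an error. So a trial rejects with probability at most $\tau$, and a series fails with probability at most $\tau\nu/\eta=1/2$.

For item~2, suppose that level $\ell$ is reached and that $Z_\ell(p)$ has at most $\tau2^\ell$ errors. Let $w$ count the list entries that come from vertices decoding to a codeword other than the reference. Such a vertex has more than $255\rho$ errors and contributes at most $\rho$ entries. Hence
\[
\mathbb E[w]\le\pi\cdot\frac{3\tau2^\ell}{255\rho}\cdot\rho=\frac\mu{85}.
\]
A vertex with at most $\rho$ errors lists all of them. So if $Z_{\ell-1}(p)$ has more than $\tau2^{\ell-1}$ errors, Lemma~\ref{lem:expand} shows that the expected length of the list exceeds $3\mu/8$.

Both quantities are sums of independent variables in $[0,\rho]$. If $\pi=1$, they equal their expectations. Otherwise $\mu=K\tau/4\ge256\rho\nu$. By Chernoff bounds, each of the following fails with probability at most $2^{-\nu}$:
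\begin{itemize}
\item $w\le\mu/16$;
\item if $Z_{\ell-1}(p)$ has more than $\tau2^{\ell-1}$ errors, then the list has more than $\mu/4$ entries.
\end{itemize}
Assume both. If the list is written, its length $\lambda$ exceeds $4w$. Each position is listed at most three times, so the list names at least $(\lambda-w)/3>w$ erroneous cells. Afterwards at most $w$ of the named cells are erroneous, so the number of errors decreases.

If the list is not written, then $Z_{\ell-1}(p)$ has at most $\tau2^{\ell-1}$ errors, and the argument continues at level $\ell-1$. If no list is written at any level, $p$ is tidy. \qed
\end{proof}

The simulation will be stopped after $N^3$ steps. Call a trial \emph{weak} if its rejection probability in its scenario is less than $\eta$. The \emph{good event} is the following conjunction.
\begin{itemize}
\item Every series in which all trials accept contains a weak trial.
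\item Every call to Certify or Repair that starts under the hypotheses of Lemma~\ref{lem:repair} has coins for which its fault-free run avoids the exceptional outcome in that lemma.
\end{itemize}
Conditioned on any history, a series violates the first condition with probability at most $(1-\eta)^{\nu/\eta}\le2^{-\nu}$. The references are determined by the past, so Lemma~\ref{lem:repair} also applies conditionally. Since $2^{-\nu}\le N^{-c-5}$, a union bound shows that the good event has probability at least $1-N^{-c}$.

\emph{The good event is assumed from here to the end of Section~\ref{sec:sim}.} No further probabilistic argument is needed.

\begin{lemma}\label{lem:attempt}
Consider attempts on position $p$ of a container of level $j$.
\begin{enumerate}
\item Suppose that two attempts return values, and that at most $2^j/2$ cells of the container change between the start of the first and the end of the second. Then the values are equal.
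\item Suppose that the reference is consistent at $p$, that the container has $e$ errors when an attempt starts, and that $f$ faults occur during the attempt, where $e+f\le\tau2^j$. Then any value returned is the reference value. Afterwards there are at most $e+\kappa f$ errors, and at most $e+\kappa f-1$ if the attempt failed.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, each of the two successful series contains a weak trial. If the values differed, these two trials would contradict Lemma~\ref{lem:bind}.

For item~2, let $\omega'$ be the scenario that shows the reference in every slot. In $\omega'$, the reference value is never rejected. Every scenario of the attempt differs from $\omega'$ on at most $e+f\le2^j/2$ positions of $Z_j(p)$. By Lemma~\ref{lem:bind}, no trial for a different value is weak, so no different value is returned.

If $f\ge1$, there are afterwards at most $e+f+K\rho\le e+\kappa f-1$ errors. If $f=0$ and a value is returned, nothing changes. If $f=0$ and Certify fails, then $p$ is not tidy, so Repair decreases the number of errors. \qed
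\end{proof}

\section{Resilient Simulation}\label{sec:sim}

\subsection{Algorithm Description}

The first block of a container is its \emph{body}. The simulation keeps a \emph{stack} of containers in order of nonincreasing level, whose bodies tile a prefix of the log. Containers of level $m$ are \emph{committed} and are never removed. Each lower level has at most ten containers.

Different containers have separate cells, even where they cover the same positions. The last four blocks of a container serve only to protect its body, and they need not agree with the log that is eventually produced.

To \emph{read} a position from a container is to make attempts on it until a value is returned. Unless stated otherwise, a position is read from the container on the stack whose body includes it.

\subsubsection{Passes.}
A \emph{pass of level $j$} tries to create a container of level $j$. It counts all of its failed attempts, on all containers, and is \emph{rejected} as soon as the count exceeds the \emph{budget} $q_j$. A pass that completes without rejection is \emph{accepted}.

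A pass of level $0$ computes, by the rules, the five $0$-blocks that follow the tiled prefix, and writes them to a new container. Sources in the tiled prefix are read from the stack. Sources in the new container are simply probed. Each free field is fetched from the input word to which it belongs. If the pass is accepted, the container is pushed on the stack.

A pass of level $j\ge1$ is run when there are ten containers of level $j-1$. Their bodies cover five $j$-blocks. The pass has two phases.
\begin{enumerate}
\item \emph{Copy.} Read every position of the ten bodies and write its value to a new container.
\item \emph{Check.} Scan the positions of the first three blocks. Read each from the new container and test its rule. Sources inside these blocks are also read from the new container. Earlier sources are read from the stack, where they lie in containers of level at least $j$. Reject if a rule is violated.
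\end{enumerate}
If the pass is accepted, the new container replaces the first two containers of level $j-1$. If it is rejected, all containers of level less than $j$ are removed. A pass of level $j$ always takes $\tO(2^j)$ time.

\subsubsection{Rounds.}
A \emph{round} consists of the following steps.
\begin{enumerate}
\item Run a pass of level $0$.
\item While some level $j-1<m$ has ten containers, run a pass of level $j$.
\item For each $j<m$ such that $\Lambda2^j$ divides the number of the round, remove all containers of level at most $j$. This is called a \emph{flush}.
\end{enumerate}
Rounds are numbered $1,2,\ldots$ over the entire execution.

\subsubsection{Operations.}
A job first removes all uncommitted containers and then runs rounds. After each round that commits a container, it reads the last committed record. If that record shows that the driver has finished the job, the answer in it is returned.

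A read-only operation is executed directly in reliable memory. It obtains each memory word by item~3 of Lemma~\ref{lem:records}, starting from the last committed record.

\subsubsection{Storage.}
The stack is described by the number of committed containers and four bits for each lower level. Like the reliable stack of~\cite{KT}, this fits in $O(1)$ words. The round number, the job parameter and the loop variables take $O(1)$ more.

Each level $j<m$ uses ten areas of $5s_j$ cells in cyclic order. Only the last $O(MD/s_m+1)$ committed containers can be read again, so their areas are also reused cyclically. The total space is $\tO(S+\delta)$.

\subsection{Analysis}

For $j<m$, divide the rounds into consecutive \emph{$j$-periods} of $\Lambda2^j$ rounds. Time between rounds belongs to the following round. The entire execution is the only $m$-period. Because of the flushes, a container of level $j$ exists only within one $j$-period.

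A $j$-period is \emph{noisy} if it contains more than $q_j$ faults. It is \emph{safe} if neither it nor any higher period containing it is noisy. The $m$-period is safe because $q_m\ge\delta$. A safe $0$-period contains no faults, because $q_0<1$.

A container of level $j$ is \emph{trusted} if its pass runs in a safe $j$-period. At any moment, the trusted containers on the stack form an initial segment of it. A pass of level $j$ is \emph{clean} if it runs in a safe period of level $\max(j-1,0)$. The \emph{weight} of a pass of level $j$ is $2^j$.

\begin{lemma}\label{lem:weight}
Any $R$ consecutive rounds contain at most $\lceil R/2^j\rceil$ passes of level $j$. The passes that are not clean have total weight at most $\Gamma\beta$.
\end{lemma}

\begin{proof}
A pass of level $j\ge1$ follows a pass of level $j-1$ in the same round, and leaves at most eight containers of level $j-1$. So at least two passes of level $j-1$ separate consecutive passes of level $j$. If the rounds contain $h$ passes of level $j-1$, they therefore contain at most $\lceil h/2\rceil$ of level $j$. The first claim follows by induction.

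A pass of level $j$ that is not clean lies in a noisy $i$-period with $j-1\le i<m$. By the first claim, the passes of levels $0,\ldots,i+1$ in an $i$-period have total weight at most $(m+1)\Lambda2^i$. There are at most $\beta/q_i$ noisy $i$-periods, and $2^i/q_i=2\kappa/\tau$. Summing over $i<m$ gives $\Gamma\beta$. \qed
\end{proof}

References are now assigned as follows. During a pass, the reference of the new container consists of the values written to it by the copy phase, or by the computation if $j=0$. After acceptance it is defined only on the first three blocks. For $j\ge1$ it then consists of the values returned for the scanned positions in the check phase. For $j=0$ it keeps the written values. In all cases it is determined by the execution so far, as Section~\ref{sec:read} requires.

\begin{lemma}\label{lem:main}
The following hold throughout the execution.
\begin{enumerate}
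\item The reference bodies of the trusted containers on the stack form a valid prefix of the log. Every value read from one of these containers is its reference value.
\item A clean pass is rejected only if it exceeds its budget. Suppose it is accepted. If $j\ge1$, its reference body is the concatenation of the two reference bodies it replaces. If $j=0$, its free fields hold the values fetched from the input.
\item At most $(2\kappa+\Gamma)\beta$ attempts fail in clean passes or outside passes.
\end{enumerate}
\end{lemma}

\begin{proof}
A fault \emph{concerns} a container if it hits the container or occurs during an attempt on it. Each fault concerns at most two containers. At most $q_j$ faults concern a trusted container of level $j$.

Suppose that at some moment a trusted container has $e_0\le\kappa q_j$ errors, and that its reference is consistent at every position attempted from then on. Let $f$ count the faults that have concerned it since that moment. Then
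\begin{equation}\label{eq:pot}
\text{(current errors)}+\text{(failed attempts since that moment)}\le e_0+\kappa f ,
\end{equation}
and every value returned is the reference value. This follows by induction on the attempts from item~2 of Lemma~\ref{lem:attempt}, whose hypothesis holds each time because $e_0+\kappa q_j\le\tau2^j$. A fault between attempts adds at most one error.

Items~1 and~2 are proved by induction on time, together with the claim that~\eqref{eq:pot} applies to every trusted container on the stack. Flushes, rejections and the start of a job remove a suffix of the stack, which preserves these claims. It remains to consider the passes.

\emph{A clean pass of level $0$.} All containers are trusted, and no fault occurs during the pass. Unless the budget is exceeded, the five blocks written are a valid continuation of the tiled prefix. The reference is consistent on the body, and~\eqref{eq:pot} applies with $e_0=0$.

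\emph{A clean pass of level $j\ge1$.} The ten containers copied and all earlier containers are trusted. So the values copied are the ten reference bodies, which validly continue the earlier bodies. The new reference is therefore consistent at every position of the first three blocks. Errors arise in the copy phase only through faults that hit the new container. Hence~\eqref{eq:pot} applies with $e_0=0$, counting faults from the start of the pass.

All reads of the check phase thus return reference values, and no rule is violated. Acceptance only restricts the reference to three blocks, so~\eqref{eq:pot} continues to hold. The prefix formed by the trusted bodies is unchanged.

\emph{A pass of level $j\ge1$ that runs in a safe $j$-period but is not clean.} The containers of level at least $j$ are trusted, and the lower ones are not. Nothing is known about the values copied. Suppose that the pass is accepted. It met at most $q_j$ faults and called Repair at most $q_j$ times. So the number of cells of the new container that changed during the check phase is at most
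\[
q_j+K\rho\,q_j\le\kappa q_j\le2^j/2 .
\]
By item~1 of Lemma~\ref{lem:attempt}, all reads of any one position of the new container returned the same value, namely its new reference value. Reads of earlier positions returned the reference values of trusted containers. Since every rule was tested, the new reference validly continues the trusted prefix for three blocks. In particular it is consistent at every position of the body.

A value returned by Certify was probed from its cell, so every scanned cell that did not change during the check phase still holds its reference value. Hence~\eqref{eq:pot} applies from the moment of acceptance, with $e_0\le\kappa q_j$.

\emph{Any other pass} neither creates nor removes a trusted container. Its attempts on trusted containers are already covered by~\eqref{eq:pot}. This completes the induction.

Every attempt in item~3 is made on a container to which~\eqref{eq:pot} applies at that time. Sum~\eqref{eq:pot} over these containers. The terms $\kappa f$ total at most $2\kappa\beta$. The term $e_0$ is nonzero only for a container whose pass was not clean, and then it is at most $\kappa q_j\le2^j$. By Lemma~\ref{lem:weight}, these terms total at most $\Gamma\beta$. \qed
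\end{proof}

\begin{lemma}\label{lem:progress}
There is a quantity $B=\tO(\beta+\delta)$ such that the first $R$ rounds of any job commit at least $\Delta(R/2-B)$ positions. These rounds take $\tO(R+\delta)$ time, excluding reads made outside passes.
\end{lemma}

\begin{proof}
A rejected clean pass of level $j$ has more than $q_j$ failed attempts, and its weight is $(2\kappa/\tau)q_j$. By Lemmas~\ref{lem:weight} and~\ref{lem:main}, the total weight $W$ of all rejected passes satisfies
\[
W\le\Gamma\beta+\frac{2\kappa}{\tau}(2\kappa+\Gamma)\beta=\tO(\beta).
\]

Measure the tiled prefix in units of $\Delta$ positions. Each round adds one unit, subject to two kinds of losses. A rejected pass of level $j$ loses at most $10\cdot2^j$ units. A flush at level $j$ loses at most $20\cdot2^j$ units, and happens at most $R/(\Lambda2^j)+1$ times. So the flushes together lose at most
\[
20mR/\Lambda+20\cdot2^m\le R/2+20\cdot2^m
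\]
units. At most $10\cdot2^m$ units are uncommitted at any time. Thus $B=10W+30\cdot2^m$ suffices.

By Lemma~\ref{lem:weight}, the time is $\sum_{j\le m}\lceil R/2^j\rceil\cdot\tO(2^j)=\tO(R+\delta)$. \qed
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:alg} and~\ref{thm:ds}}

\begin{proof}[of Theorem~\ref{thm:ds}]
Committed containers are trusted. By Lemma~\ref{lem:main}, their reference bodies form a valid log, and reads from them are exact. All answers are therefore those of $\mathcal D$ built from the input $x'$ that the driver computes in this log.

A job of $t$ steps is finished once $\tO(t)$ further positions are committed. The construction needs $\tO(nP+T)=\tO(T)$ positions. Lemma~\ref{lem:progress} and $\beta\le\delta$ bound the time of their rounds by $\tO(t+\delta)$ and $\tO(T+\delta)$, respectively.

A read outside a pass costs $\tO(1)$ time plus the time of its failed attempts. By Lemma~\ref{lem:main}, these failed attempts cost $\tO(\beta)$ in total. This proves items~2 and~3 of the theorem. The entire execution takes $\tO(N^2)$ time, so the limit of $N^3$ steps is never reached.

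It remains to compare $x'$ with $x$. Call a committed free field \emph{forged} if its value was never fetched from the input word to which it belongs. Trace a committed position back through the passes of levels $m,m-1,\ldots,0$ that produced it, stopping at the first that is not clean. If all are clean, item~2 of Lemma~\ref{lem:main} shows that its field is not forged. So every forged field lies in the body of a container whose pass was not clean. A body of level $j$ has $\Delta2^j$ positions. By Lemma~\ref{lem:weight}, at most $\Delta\Gamma\beta$ fields are forged.

If $x'_i\ne x_i$, then either the $i$th input word was corrupted, or at least $P/2$ of its $P$ fields are forged. The number of such indices is at most
\[
(\alpha-\beta)+\frac{2\Delta\Gamma\beta}{P}\le\alpha . \eqno\square
\]
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
Apply Theorem~\ref{thm:ds} with $A$ as the construction, leaving its output in memory. One read-only operation then emits the output. \qed
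\end{proof}

\section{A Lower Bound}\label{sec:lb}

The following argument applies to any data structure. It lets the adversary see the reliable memory between operations, which Theorem~\ref{thm:ds} also allows.

\begin{theorem}\label{thm:lb}
Suppose that a data structure stores an array of $n$ bits in $\Sigma\ge\delta$ unreliable words and fewer than $n$ reliable bits. Suppose that, in the absence of faults, a query always returns the requested bit using at most $q\le\delta$ probes. Then for some array, an adversary that acts only after the array has been stored can make a query err with probability at least $(\delta/(\mathrm e\Sigma))^q$.
\end{theorem}

\begin{proof}
Consider each content $z$ of the reliable memory that can arise from storing an array without faults. Fix one array $x^z$ and one memory image that can arise together with $z$. There are fewer than $2^n$ contents, so some array $x$ differs from every $x^z$.

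After $x$ is stored, the adversary observes $z$ and picks $i$ with $x_i\ne x^z_i$. It overwrites a uniformly random set of $\delta$ words with their values in the image fixed for $z$, and queries $i$.

Fix the coins of the query. On that image, the query probes at most $q$ words and returns $x_i^z$. It does the same on the actual memory if all of those words were overwritten. This has probability at least $\binom\delta q/\binom\Sigma q\ge(\delta/(\mathrm e\Sigma))^q$. \qed
\end{proof}

Hence a structure that never errs needs more than $\delta$ probes for some query, even when no fault occurs. This remains true if the reliable memory is hidden, since the adversary can guess $z$.

For $\delta=n=N^{\Omega(1)}$, space $\tO(n)$ and error probability $N^{-c}$, the theorem gives $q=\Omega(\log N/\log\log N)$. In this range, item~3 of Theorem~\ref{thm:ds} is optimal up to the exponent of the logarithm.

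\section{Applications}\label{sec:app}

\subsection{Resilient Graph Algorithms}

Let a graph on $O(n)$ vertices be given as a list of $n$ edges, one per word, with weights of $O(\log n)$ bits. A malformed entry is treated as a missing edge. Applying Theorem~\ref{thm:alg} to the textbook algorithms gives the following.

\begin{corollary}
Breadth-first and depth-first search, strongly connected components, a minimum spanning forest, and single-source shortest paths with nonnegative weights can be computed in the FRAM in $\tO(n+\delta)$ time. With high probability, the output is exact for a graph obtained by changing at most $\alpha$ entries of the list.
\end{corollary}

In the same way, a dynamic program with $T$ table entries, each computed in constant time, runs in $\tO(T+\delta)$ time, whatever its pattern of dependencies.

\subsection{Resilient Dictionaries and $k$-d Trees}

A search in a balanced tree is read-only. So is a range query in a $k$-d tree whose nodes store their regions and parent pointers. Theorem~\ref{thm:ds} gives the following.

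\begin{corollary}
There exists a resilient dictionary that supports updates in $\tO(\delta)$ time and searches in $\tO(1)$ time. There exists a resilient planar $k$-d tree that is built in $\tO(n+\delta)$ time and reports the $t$ points in an axis-parallel rectangle in $\tO(\sqrt n+t)$ time. These guarantees hold with high probability, and the queries take an additional $\tO(\alpha)$ time in total.
\end{corollary}

The dictionary loses no inserted key. The $k$-d tree answers exactly for one point set that differs from the input in at most $\alpha$ points. Its query bound replaces the term $\sqrt{n\delta}$ of~\cite{GMV,KT} by $\sqrt n$, at the price of polylogarithmic factors and a small probability of error.

\end{document}
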